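\documentclass[amsmath,amssymb]{revtex4}

\begin{document}

\title{Cancellation of ADC non-linear errors at minimum noise cost
in thermal diagnostics for the LISA mission}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The temperature read-out of LISA must remain quiet down to 0.1\,mHz, where the
integral non-linearity (INL) of the analog-to-digital converter turns slow
drifts into excess noise. Averaging over a dither signal, the established
remedy, only attenuates this error. We show that a uniform triangular dither
allows it to be cancelled. The output codes are passed through a saturating
cubic function which follows the signal, and consecutive frames are compared on
the same converter thresholds. Up to an exponentially small residual, this
causal read-out is linear for every monotonic transfer curve of bounded INL and
every slew-limited input, with no calibration. Its noise spectral density is at
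most $S_0(D/L)[6/5+12(\beta/\omega L)^2]$, where $S_0$ is a white floor, $\beta$
the slew limit, $D$ the dither amplitude and $L$ is slightly below $D$. We also
derive a lower bound valid for all estimators. In the limit of fine
quantisation a variant of the method attains it for drifts of constant slope,
and the causal read-out is within a factor 1.27 of it in amplitude. With
$D=155$\,mV and drifts up to 16\,$\mu$K\,s$^{-1}$, the noise at 0.1\,mHz is at
most $1.40\,S_0^{1/2}$. All results are analytical.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The Laser Interferometer Space Antenna (LISA) will observe gravitational waves
by monitoring freely falling masses at frequencies as low as 0.1\,mHz.
Temperature fluctuations push on these masses and distort the optics, so they
have to be measured. The reference figure for the measuring system is
\begin{equation}
 S_T^{1/2}(\omega)\leq 10\,\mu{\rm K}\,{\rm Hz}^{-1/2}.
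 \label{req}
\end{equation}
This was required above 1\,mHz in LISA PathFinder (LPF), and LISA needs at least
the same performance one decade lower in frequency.

Sanju\'an, Lobo and Ramos-Castro~\cite{slr} found that a drifting temperature
scans the Integral Non-Linearity (INL) of the Analog-to-Digital Converter (ADC)
and brings it into this band. They reduced the effect by averaging over a
Gaussian or a triangular dither ---see also~\cite{slr2}. Their best option, a
triangular wave of 155\,mV, attenuates the errors of bits $k\leq9$ and was
successful in the milli-Hertz range for slopes up to about
10\,$\mu$K\,s$^{-1}$. The INL noise was later seen in the thermal tests of the
LPF spacecraft~\cite{gibert}, and it dominated the flight temperature spectra
between 0.2 and 2\,mHz. The LPF team reported that it can be modelled and
subtracted to some extent, and that LISA will have to overcome it~\cite{armano}.

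Existing remedies are of two kinds. The first is dither averaging, which goes
back to the sliding scale~\cite{gatti} and has also been developed for
digital-to-analog converters~\cite{eielsen}. It filters the INL curve but cannot
remove it. The second is calibration. One may fit bit weights~\cite{liu} or a few
harmonics of the INL~\cite{dholakia}, use previously measured
thresholds~\cite{carbone}, or estimate the thresholds together with a parametric
signal, a case for which Cram\'er--Rao bounds are available~\cite{virosztek}.
These methods need a model of the converter, a model of the signal, or a
calibration that remains valid in flight.

Here we cancel the INL without any of these, and determine the least noise at
which this can be done. Three known ideas enter the construction. A comparator
driven by a triangular dither is linear on average~\cite{zames}. Code
histograms locate the thresholds of an ADC~\cite{doernberg}, even when they are
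taken with small triangular waves on overlapping ranges~\cite{alegria}. Finally,
shifted measurements separate a signal from a fixed instrumental pattern, as in
surface metrology~\cite{whitehouse} and flat-fielding~\cite{kuhn}. To our
knowledge, the read-out built here from these ideas, its error bounds for
arbitrary drifts, and the matching lower bound are new.

Section~\ref{system} states the model. Section~\ref{counts} shows what averaging
leaves behind and analyses the counts at individual thresholds.
Section~\ref{cancel} presents the read-out, and Section~\ref{minimum} the minimum
noise. Section~\ref{numbers} evaluates the bounds for the system of~\cite{slr},
and Section~\ref{discussion} discusses their scope.

\section{Measurement system description}
\label{system}

In the system of~\cite{slr}, the bridge voltage $v$ is modulated by a square wave
of period $T=0.16$\,s, and $M=3072$ samples are taken in each polarity. We treat
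each polarity as a separate channel, and call its $M$ samples a \emph{frame}. The
channel input in frame $t$ is $u_t$, equal to $\pm v$ plus the slow amplifier
offset. The recorded codes are
\begin{equation}
 c_{t,i}=Q(u_t+d_i+n_{t,i}),\qquad i=1,\dots,M ,
 \label{model}
\end{equation}
where $d_i$ is the dither and $n_{t,i}$ the wide-band noise. We assume the
following.

\begin{itemize}
\item \emph{Converter.} $Q(x)\geq k$ if and only if $x\geq\theta_k$. The
thresholds $\theta_k$ are fixed, unknown and non-decreasing, so missing codes are
allowed. They obey $|\theta_k-k\Delta|\leq E$, where $\Delta$ is the nominal
step. Overload is excluded, and we let $k$ run over all integers. The nominal
voltage $V=(c+\frac12)\Delta$ then differs from the ADC input by at most
$E'=E+\Delta/2$.

\item \emph{Dither.} Each frame visits the $J$ levels $(j-\frac12)\delta-D/2$,
$j=1,\dots,J$, the same number of times. The peak-to-peak amplitude is
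$D=J\delta$.

\item \emph{Noise.} It is Gaussian, with zero mean and variance $\sigma^2$, and
independent between frames. Within a frame its correlation matrix ${\sf C}$ is
arbitrary, with eigenvalues at most $\Lambda$. White noise has $\Lambda=1$.

\item \emph{Input.} It is constant within a frame, and there is an unknown trend
$p_t$ such that
\begin{equation}
 |p_{t+1}-p_t|\leq\beta T,\qquad |u_t-p_t|\leq\rho .
 \label{input}
\end{equation}
It is otherwise arbitrary. A random input independent of $n$ is covered by
conditioning on it.
\end{itemize}

Expectations are written $\langle\cdot\rangle$, and $\|f\|^2=\int|f|^2$. The
errors we meet need not be stationary, so we define their one-sided spectral
density by a tapered periodogram. For $0<\omega T<\pi$ and a sequence $x_t$, let
\begin{equation}
 X_N[x]=\sum_t\psi_t\,(x_{t+1}-x_t),\qquad
 \psi_t=\frac{\tau_t\,e^{-i\omega tT}}{2\sin(\omega T/2)},\qquad
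 S_x(\omega)=\limsup_{N\to\infty}\frac{2T}{N}\langle|X_N[x]|^2\rangle .
 \label{psd}
\end{equation}
Here $\tau_t=\min\{1,t/\sqrt N,(N-t)/\sqrt N\}$ for $0\leq t\leq N$, and
$\tau_t=0$ otherwise. This is the usual density for a stationary process with a
continuous spectral density. The frame means $\bar n_t$ of the noise have
variance at most $\Lambda\sigma^2/M$, which corresponds to the analog floor
\begin{equation}
 S_{\rm a}=2T\Lambda\sigma^2/M .
\end{equation}

\section{Non-ideal quantisation under a uniform sweep}
\label{counts}

\subsection{The error left by averaging}
\label{averaging}

The usual read-out is the frame mean $\bar V_t$. In its expectation, each
component $e^{i\xi x}$ of the ADC error curve is multiplied by
${\cal P}(\xi)\,e^{-\sigma^2\xi^2/2}$, where
\begin{equation}
 {\cal P}(\xi)=\frac1M\sum_{i=1}^M e^{i\xi d_i}.
 \label{P}
\end{equation}
A drift of slope $b$ places this component at $\omega=\xi b$~\cite{slr}. Since
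${\cal P}$ is analytic and ${\cal P}(0)=1$, its zeros are isolated. The same is
true if the samples are given any fixed weights of unit sum. No such average can
therefore reject every INL curve over a band of frequencies.

The remainder can be large. Take $\Delta=0.1526$\,mV, $D=155$\,mV, a sensitivity
of 1.35\,V\,K$^{-1}$, and an error $\epsilon=\Delta/2$ in bit 10. To first order
in $\epsilon$ the error curve is a square wave of period $2^{11}\Delta$. At
10\,$\mu$K\,s$^{-1}$ its third harmonic falls at 0.13\,mHz, with
$|{\cal P}|=0.214$. The resulting line in the channel has amplitude
$(2\epsilon/3\pi)|{\cal P}|=3.5\,\mu$V, or 1.8\,$\mu$K rms.
Equation~(\ref{req}) allows 0.1\,$\mu$K rms in the whole interval from 0.1 to
0.2\,mHz.

\subsection{Mean of the threshold counts}

We now look at each threshold separately, through the count
\begin{equation}
 z_{t,k}=\frac DM\,\#\{i:\ c_{t,i}\geq k\}-\frac D2 .
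\end{equation}
If $\Phi$ is the standard normal distribution function, then
\begin{equation}
 \langle z_{t,k}\rangle=u_t-\theta_k+\mu(u_t-\theta_k),\qquad
 \mu(x)\equiv\frac DM\sum_{i=1}^M\Phi\!\left(\frac{x+d_i}{\sigma}\right)-\frac D2-x .
 \label{mean}
\end{equation}
Let us bound $\mu(x)$ when the threshold lies inside the sweep by a margin $m>0$,
i.e., for $|x|\leq D/2-m$.

The number of levels $d$ with $x+n+d\geq0$ is the integer nearest to
$(x+n+D/2)/\delta$, clipped to $[0,J]$. Thus $\mu(x)$ is the mean of a rounding
error plus two clipping errors. The rounding error is the sawtooth
\[
 \frac\delta\pi\sum_{l\geq1}\frac{(-1)^l}{l}\sin\frac{2\pi l(x+n+D/2)}{\delta},
\]
and averaging over $n$ multiplies its $l$-th term by
$e^{-2\pi^2l^2\sigma^2/\delta^2}$. The two clipping errors have opposite signs.
Since $\Phi(-s)$ is convex for $s>0$, the mean of each has modulus at most
\[
 \delta\sum_{l\geq1}\Phi\!\left(-\frac{m+(l-\frac12)\delta}{\sigma}\right)
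 \leq\int_m^\infty\Phi(-s/\sigma)\,ds .
\]
Applying $\Phi(-s)\leq e^{-s^2/2}/(s\sqrt{2\pi})$ twice, we obtain
\begin{equation}
 |\mu(x)|\leq r\equiv
 \frac\delta\pi\sum_{l\geq1}\frac{e^{-2\pi^2l^2\sigma^2/\delta^2}}{l}
 +\frac{\sigma^3e^{-m^2/2\sigma^2}}{\sqrt{2\pi}\,m^2}
 \qquad{\rm for}\quad |x|\leq\frac D2-m .
 \label{r}
\end{equation}
Every threshold well inside the sweep is therefore a linear sensor of unit gain.
The INL only changes its offset.

\subsection{Noise of the threshold counts}

For a square integrable function $f$ of bounded support, real or complex, define
\begin{equation}
 \lambda_k[f]=\int_{(k-1/2)\Delta}^{(k+1/2)\Delta}f(s)\,ds,\qquad
 Z_t[f]=\sum_k\lambda_k[f]\,z_{t,k}.
 \label{Z}
\end{equation}
Apart from a constant, $Z_t[f]=(D/M)\sum_iF_i(n_{t,i})$, where $F_i(n)$ is the sum
of those $\lambda_k$ for which $u_t+d_i+n\geq\theta_k$. We bound its variance in
three steps.

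First, expand $F_i$ in normalised Hermite polynomials, and collect the
coefficients of order $l$ in a vector ${\bf F}_l$. The variance of $\sum_iF_i$ is
$\sum_{l\geq1}{\bf F}_l^\dagger{\sf C}^{\circ l}{\bf F}_l$, where $\circ$ denotes
the entrywise product. By Schur's product theorem, the matrix
$\Lambda{\sf I}-{\sf C}^{\circ l}=(\Lambda{\sf I}-{\sf C})\circ{\sf C}^{\circ(l-1)}$
is positive semidefinite. Hence
\begin{equation}
 {\rm Var}\sum_iF_i\leq\Lambda\sum_i{\rm Var}\,F_i .
 \label{hermite}
\end{equation}

Second, let $\theta_k\leq\theta_l$, and let $n'$ be an independent copy of $n$.
The indicators of $x+n\geq\theta_k$ and $x+n\geq\theta_l$ have the non-negative
covariance
\[
 \Pr(x+n\geq\theta_l)\Pr(x+n<\theta_k)=\Pr(\theta_l-n\leq x<\theta_k-n').
\]
The random interval on the right has mean length $\gamma(\theta_k-\theta_l)$,
with
\begin{equation}
 \gamma(s)=\langle\max(n-n'-|s|,0)\rangle .
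\end{equation}
Its centre is Gaussian, of variance $\sigma^2/2$, and independent of its length.
By Poisson summation, the sum of that Gaussian density over any lattice of
spacing $\delta$ is at most $\vartheta/\delta$, where
$\vartheta=1+2\sum_{l\geq1}e^{-\pi^2l^2\sigma^2/\delta^2}$. Each level is visited
$M/J$ times, so the covariances at the points $x=u_t+d_i$ add up to at most
$(M/D)\,\vartheta\,\gamma(\theta_k-\theta_l)$.

Third, we use $|\lambda_k\lambda_l|\leq(|\lambda_k|^2+|\lambda_l|^2)/2$ and the
Cauchy--Schwarz bound $\sum_k|\lambda_k|^2\leq\Delta\|f\|^2$. The result, valid
for every $u_t$, is
\begin{equation}
 {\rm Var}\,Z_t[f]\leq\frac{S_0}{2T}\,D\,\|f\|^2,\qquad
 S_0\equiv S_{\rm a}\,\frac{\vartheta\,\Gamma\Delta}{\sigma^2},\qquad
 \Gamma\equiv\sup_k\sum_l\gamma(\theta_k-\theta_l).
 \label{var}
\end{equation}

The floor $S_0$ includes the quantisation noise, evaluated at the least
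favourable threshold. It can be bounded from data-sheet figures. The function
$\gamma$ decreases with $|s|$, satisfies $\gamma(0)=\sigma/\sqrt\pi$, and has
Fourier transform $(1-e^{-\sigma^2\xi^2})/\xi^2$. If no step is smaller than $q$,
Poisson summation gives $\Gamma\leq\sum_l\gamma(lq)\leq(\sigma^2+q^2/12)/q$. In
all cases $|\theta_k-\theta_l|\geq|k-l|\Delta-2E$, and comparison with an integral
gives $\Gamma\leq\gamma(0)+[\sigma^2+4E\gamma(0)]/\Delta$. Therefore
\begin{equation}
 \frac{S_0}{S_{\rm a}}\leq\vartheta\,\min\left\{
 \frac\Delta q\left(1+\frac{q^2}{12\sigma^2}\right),\
 1+\frac{\Delta+4E}{\sqrt\pi\,\sigma}\right\}.
 \label{floor}
\end{equation}

\section{Cancellation of INL errors}
\label{cancel}

\subsection{Sliding window read-out}

A fixed combination of thresholds has a constant offset, but a drifting signal
eventually carries the sweep away from them. The combination must then move, and
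the change of offset must be measured as it does. We weight the thresholds with
the window
\begin{equation}
 w(s)=\frac{3}{2L}\left(1-\frac{4s^2}{L^2}\right)\quad{\rm for}\ |s|\leq\frac L2,
 \qquad w(s)=0\quad{\rm otherwise},
 \label{window}
\end{equation}
for which
\begin{equation}
 \int w=1,\qquad\int|w'|=\frac3L,\qquad\|w\|^2=\frac{6}{5L},\qquad
 \|w'\|^2=\frac{12}{L^3}.
 \label{norms}
\end{equation}
Write $w_a(s)=w(s-a)$ and $A_t(a)=Z_t[w_a]$. The centre of the window follows the
ordinary average at a limited rate:
\begin{equation}
 a_0=\bar V_{-1},\qquad a_{t+1}=a_t+{\rm clip}\,(\bar V_{t-1}-a_t),
 \label{tracker}
\end{equation}
where ${\rm clip}$ limits its argument to $[-\beta T,\beta T]$. Note that both
$a_t$ and $a_{t+1}$ are known before frame $t$ is acquired. The read-out is
\begin{equation}
 \hat u_0=a_0+A_0(a_0),\qquad
 \hat u_{t+1}=\hat u_t+A_{t+1}(a_{t+1})-A_t(a_{t+1}).
 \label{readout}
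\end{equation}
The width $L$ is chosen so that
\begin{equation}
 0<L\leq D-2\,(g+E'+m),\qquad g\equiv2\rho+E'+\sigma+2\beta T .
 \label{guard}
\end{equation}

\subsection{Residual systematic error}

We first check that the window stays inside the sweep. Suppose that
$|\bar n_s|\leq\sigma$ in the frames $s=-1,\dots,t-1$. By the Gaussian tail
bound, this fails with probability at most
\begin{equation}
 2\,(t+1)\,e^{-M/2\Lambda}.
 \label{prob}
\end{equation}
The dither has zero mean, so in these frames
$|\bar V_s-p_s|\leq e_0\equiv\rho+E'+\sigma$.

We claim that $|a_s-p_{s-1}|\leq e_0+\beta T$. This holds for $s=0$; assume it for
$s$. If Eq.~(\ref{tracker}) does not clip, then $a_{s+1}=\bar V_{s-1}$. If it
clips upwards, then
\[
 p_{s-1}-e_0\leq a_s+\beta T=a_{s+1}\leq\bar V_{s-1}\leq p_{s-1}+e_0 ,
\]
and the downward case is symmetric. In all cases $|a_{s+1}-p_{s-1}|\leq e_0$, and
Eq.~(\ref{input}) gives the claim for $s+1$. Consequently,
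\begin{equation}
 |u_s-a_s|\leq g,\qquad|u_s-a_{s+1}|\leq g\qquad(0\leq s\leq t).
 \label{lock}
\end{equation}
A threshold with $\lambda_k[w_a]\neq0$ obeys $|\theta_k-a|\leq L/2+E'$. By
Eqs.~(\ref{guard}) and~(\ref{lock}), the bound~(\ref{r}) thus applies to every
count used by the read-out.

Since $\sum_k\lambda_k[w_a]=1$ for every $a$, Eq.~(\ref{mean}) gives the exact
decomposition
\begin{equation}
 A_t(a)=u_t-\Theta(a)+\mu_t(a)+\eta_t(a).
\end{equation}
Here $\Theta$, $\mu_t$ and $\eta_t$ are the sums of $\theta_k$,
$\mu(u_t-\theta_k)$ and $z_{t,k}-\langle z_{t,k}\rangle$, respectively, with weights
$\lambda_k[w_a]$. The unknown function $\Theta$ carries the INL. Each step of
Eq.~(\ref{readout}) evaluates it twice at the same point, with opposite signs, so
it drops out. Adding the steps,
\begin{equation}
 \hat u_t=u_t+[a_0-\Theta(a_0)]+B_t+\zeta_t ,
 \label{decomp}
\end{equation}
where the bracket is a constant of modulus at most $E'$, and
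\begin{equation}
 B_t=\mu_t(a_t)+\sum_{s=0}^{t-1}[\mu_s(a_s)-\mu_s(a_{s+1})],\qquad
 \zeta_t=\eta_t(a_t)+\sum_{s=0}^{t-1}[\eta_s(a_s)-\eta_s(a_{s+1})].
 \label{Bzeta}
\end{equation}
Finally, $\sum_k|\lambda_k[w_a-w_{a'}]|\leq\int|w_a-w_{a'}|\leq3|a-a'|/L$. We
arrive at the first result.

\emph{For every converter and every input allowed in Section~\ref{system}, and
except with the probability~(\ref{prob}), the systematic error of the read-out is
a constant plus a term bounded by}
\begin{equation}
 |B_t|\leq r\left(1+\frac{3\beta Tt}{L}\right).
 \label{bias}
\end{equation}
This bound contains no threshold, and $r$ is exponentially small in
$\sigma^2/\delta^2$ and $m^2/\sigma^2$.

\subsection{Noise spectrum}

Equation~(\ref{Bzeta}) gives
$\zeta_{t+1}-\zeta_t=\eta_{t+1}(a_{t+1})-\eta_t(a_{t+1})$, hence
\begin{equation}
 X_N[\zeta]=\sum_t\,[\psi_{t-1}\,\eta_t(a_t)-\psi_t\,\eta_t(a_{t+1})].
\end{equation}
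Given the earlier frames, $a_t$ and $a_{t+1}$ are fixed, and the $t$-th term is
the fluctuation of $Z_t[f_t]$, with $f_t=\psi_{t-1}w_{a_t}-\psi_tw_{a_{t+1}}$. Its
conditional mean is zero, so the terms are uncorrelated. By Eq.~(\ref{var}),
\begin{equation}
 \frac{2T}{N}\langle|X_N[\zeta]|^2\rangle\leq
 \frac{S_0D}{N}\sum_t\langle\|f_t\|^2\rangle .
 \label{sumf}
\end{equation}
This holds for any window, and does not require Eq.~(\ref{lock}). For a real
window,
\begin{equation}
 \|f_t\|^2=|\psi_{t-1}-\psi_t|^2\,\|w\|^2
 +{\rm Re}(\psi_{t-1}\psi_t^*)\,\|w_{a_t}-w_{a_{t+1}}\|^2 .
\end{equation}
The ends of the taper contribute $O(\sqrt N)$ bounded terms, which vanish in the
limit. Elsewhere $|\psi_{t-1}-\psi_t|=1$, and
\[
 {\rm Re}(\psi_{t-1}\psi_t^*)=\frac{\cos\omega T}{4\sin^2(\omega T/2)}
 \leq\frac{1}{4\tan^2(\omega T/2)}\leq\frac1{(\omega T)^2}.
\]
Moreover, $\|w_{a_t}-w_{a_{t+1}}\|\leq\beta T\|w'\|$. Equation~(\ref{norms}) now
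gives the second result.

\emph{For every converter and every input allowed in Section~\ref{system}, the
random error has zero mean and}
\begin{equation}
 S_\zeta(\omega)\leq S_0\,\frac DL
 \left[\frac65+12\left(\frac{\beta}{\omega L}\right)^{2}\right].
 \label{main}
\end{equation}
The first term is the cost of weighting the thresholds unequally. The second is a
random walk, due to the noise in the measured changes of offset. The drift may
vary or reverse in any way, and the jitter of the window is already included.

\subsubsection*{Sliding window read-out: practical implementation}

The counts need not be formed. Summing $\lambda_k[w_a]$ over $k\leq c_{t,i}$, we
find
\begin{equation}
 A_t(a)=\frac DM\sum_{i=1}^MW\!\left(\frac{V_{t,i}-a}{L}\right),\qquad
 W(x)=\begin{cases}\frac32x-2x^3&|x|\leq\frac12\\[0.5ex]
 \frac12\,{\rm sgn}\,x&|x|>\frac12 .\end{cases}
\end{equation}
Two accumulators per channel, one for $a_t$ and one for $a_{t+1}$, are enough. The
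two polarities are processed separately and then demodulated as usual. Both
channels have unit gain, so the amplifier offset still cancels. Demodulation
halves Eq.~(\ref{main}) and the floor alike.

The required levels can be produced by a triangular wave with five periods per
polarity (62.5\,Hz), starting at a vertex and sampled at the middle of each
sampling interval. Because 5 and 3072 are coprime, the sampling phases
$5(i-\frac12)/M$ run through all half-integer multiples of $1/M$, modulo one. The
wave thus visits $J=1536$ equally spaced levels twice each.

The sweep now serves as the linearity reference, so we also need the effect of
unequal levels. Equations~(\ref{mean}), (\ref{decomp}) and~(\ref{Bzeta}) remain
exact for any sweep repeated in every frame. Let $r_0$ and $r_1$ be the maxima of
$|\mu|$ and $|\mu'|$ on $|x|\leq D/2-m$, and assume Eq.~(\ref{lock}). Set
$\theta(s)=\theta_k$ on the $k$-th cell of Eq.~(\ref{Z}), so that
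$|\theta(s)-s|\leq E'$. Then
\[
 \mu_t(a)=R(u_t-a)+\int w_a(s)\,[\mu(u_t-\theta(s))-\mu(u_t-s)]\,ds,
 \qquad R=w*\mu .
\]
The bracket has modulus at most $E'r_1$, and its contribution $B'_t$ to $B_t$ is
bounded as in Eq.~(\ref{bias}). The first term adds
$R(u_{s+1}-a_{s+1})-R(u_s-a_{s+1})$ at each step. Since $w''$ is a measure of
total variation $24/L^2$, we have $|R''|\leq24r_0/L^2$ on $[-g,g]$. The mean value
theorem then gives
\begin{equation}
 B_t={\rm const}+\sum_{s=0}^{t-1}[R'(0)+\varepsilon_s](u_{s+1}-u_s)+B'_t,\qquad
 |\varepsilon_s|\leq\frac{24\,g\,r_0}{L^2},\qquad
 |B'_t|\leq E'r_1\left(1+\frac{3\beta Tt}{L}\right).
 \label{robust}
\end{equation}
The constant gain error $R'(0)$ creates no noise. In the other two terms, the
defect of the sweep is multiplied by the relative mis-centring $g/L$ or by the
ADC error $E'$.

\section{Minimum noise cost}
\label{minimum}

The rise of Eq.~(\ref{main}) at low frequency cannot be avoided. On a ramp, a
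ripple in the transfer curve imitates a temperature fluctuation, and the two can
only be distinguished through the spread of the ADC input within a frame. In this
section the noise is white, the trend is $p_t=bTt$ with $b>0$, and $\xi=\omega/b$.

\subsection{Lower bound for any estimator}

Take any converter $Q$, any $\epsilon>0$, and any dither $d_1,\dots,d_M$ repeated
in every frame, uniform or not. Consider all converters whose thresholds are
within $\epsilon$ of those of $Q$, and all inputs with $|u_t-bTt|\leq\epsilon$.
Let $\hat X_N$ be any estimate of the Fourier amplitude $X_N[u]$ made from the
frames $-1,\dots,N$. It may be non-linear, biased or non-causal.

We shall use the van Trees inequality~\cite{gill} with a $\cos^2$ prior. It states
that, if a smooth family of densities has Fisher information at most $I$ for a
real parameter in $[-\epsilon_0,\epsilon_0]$, then the mean square error of any
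estimator, averaged over the prior, is at least $1/(I+\pi^2/\epsilon_0^2)$.

Define ${\cal P}_\sigma={\cal P}(\xi)\,e^{-\sigma^2\xi^2/2}$ and
$H={\cal P}_\sigma^*/(1+\sigma^2\xi^2)$. For $\alpha=\alpha_1+i\alpha_2$, with
$|\alpha_1|,|\alpha_2|\leq\epsilon_0$, consider the input and the converter
\begin{equation}
 u_t=bTt+{\rm Re}(\alpha e^{i\omega tT}),\qquad
 Q_\alpha(x)=Q(\chi(x)),\qquad\chi(x)=x-{\rm Re}(\alpha He^{i\xi x}).
 \label{family}
\end{equation}
For small $\epsilon_0$ the map $\chi$ is increasing and moves points by at most
$|\alpha|\leq\epsilon$, so this family lies in the class considered. The codes are
fixed functions of $Y_{t,i}=\chi(u_t+d_i+n_{t,i})$. It is therefore enough to bound
estimators which are given the $Y_{t,i}$. Now
\[
 Y_{t,i}=bTt+d_i+n
 +{\rm Re}\big[\alpha e^{i\omega tT}\big(1-He^{i\xi(d_i+n)}\big)\big]+O(|\alpha|^2).
\]
Let $h(n)$ be the coefficient of $\alpha_1$, or of $\alpha_2$, in this expression.
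The corresponding score at $\alpha=0$ is $nh/\sigma^2-h'$. Gaussian integration by
parts gives $\langle n^2h^2\rangle=\sigma^2\langle h^2+2nhh'\rangle$, so the
information in one sample is $\langle h^2\rangle/\sigma^2+\langle h'^2\rangle$.

The samples are independent, and the terms in $e^{\pm2i\omega tT}$ have bounded
sums over $t$. The total information on either parameter at $\alpha=0$ is thus
$NM\kappa/2\sigma^2+O(1)$, where
\begin{equation}
 \kappa=1-2\,{\rm Re}(H{\cal P}_\sigma)+(1+\sigma^2\xi^2)|H|^2
 =1-\frac{|{\cal P}(\xi)|^2\,e^{-\sigma^2\xi^2}}{1+\sigma^2\xi^2}.
 \label{kappa}
\end{equation}
The information in one sample is a continuous function of $\alpha$ and of the
phase $\omega tT$ modulo $2\pi$, hence uniformly continuous. Given any
$\kappa'>\kappa$, we can then fix $\epsilon_0$ so that the total information is at
most $NM\kappa'/2\sigma^2+O(1)$ throughout the family.

We apply the van Trees inequality to each parameter with the other held fixed, and
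add the results. The worst-case mean square error of any estimate of $\alpha$ is at
least $[1+o(1)]\,4\sigma^2/(NM\kappa')$. On the other hand, substituting
Eq.~(\ref{family}) into Eq.~(\ref{psd}),
\[
 X_N[u]=X_N[p]+\frac{i\,e^{i\omega T/2}}{2}\,\alpha\sum_t\tau_t+O(1),
 \qquad\sum_t\tau_t=N\,[1+o(1)] .
\]
The $O(1)$ term is the contribution of $\alpha^*$, which is bounded because the
taper has total variation 2. An estimate of $X_N[u]$ is thus, up to a bounded
error, an estimate of $\alpha$ scaled by $\frac12\sum_t\tau_t$. Letting
$N\to\infty$ and then $\kappa'\to\kappa$, we obtain the third result.

\emph{For every dither, every $\epsilon>0$ and every estimator,}
\begin{equation}
 \liminf_{N\to\infty}\ \sup\ \frac{2T}{N}\,
 \big\langle|\hat X_N-X_N[u]|^2\big\rangle\geq\frac{S_{\rm a}}{\kappa},
 \label{lower}
\end{equation}
\emph{where the supremum is over the converters and inputs specified above.}

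Let $\sigma_d^2$ be the variance of the dither levels. Since $|{\cal P}|^2$ is the
mean of $\cos\xi(d_i-d_j)$ over all pairs, $|{\cal P}|^2\geq1-\xi^2\sigma_d^2$. Also
$e^{-x}/(1+x)\geq1-2x$ for $x\geq0$. Hence
$\kappa\leq\xi^2(\sigma_d^2+2\sigma^2)$, or
\begin{equation}
 \frac{S_{\rm a}}{\kappa}\geq S_{\rm a}\,\frac{b^2}{\omega^2(\sigma_d^2+2\sigma^2)}.
 \label{need}
\end{equation}
To stay near the floor, the ADC input must therefore be spread over a range of
order $b/\omega$, whatever the waveform and the processing. For the uniform sweep
$\sigma_d^2\leq D^2/12$, so the coefficient 12 in Eq.~(\ref{main}) cannot be
reduced.

\subsection{A window which attains the bound}

Suppose that the trend is known to within $\rho$, and set $a_t=bTt$, so that
Eq.~(\ref{lock}) always holds. We keep the read-out~(\ref{readout}), but tune the
window to the frequency under analysis. With $y=\xi L/2$ and $P=\sin y/y$, let
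\begin{equation}
 w(s)=e^{-i\xi s}\,\tilde w(s),\qquad
 \tilde w(s)=\frac{e^{i\xi s}-\cos y-i\xi Ps}{L\,(1-P^2)}\qquad(|s|\leq L/2),
 \label{optwindow}
\end{equation}
and $w=0$ elsewhere. Then $\tilde w(\pm L/2)=0$, and
\begin{equation}
 \tilde w'(s)=\frac{i\xi\,(e^{i\xi s}-P)}{L\,(1-P^2)},\qquad
 \int w=\frac1{i\xi}\int e^{-i\xi s}\,\tilde w'(s)\,ds=1,\qquad
 \|\tilde w'\|^2=\frac{\xi^2}{L\,(1-P^2)} .
\end{equation}
The function $\Theta$ cancels as before. Equation~(\ref{bias}) holds with 1 and
$3/L$ replaced by $\int|w|$ and $\int|w'|$.

Since $\xi bT=\omega T$, on the flat part of the taper we have
\[
 \|f_t\|=\frac{\|\tilde w(\cdot)-\tilde w(\cdot-bT)\|}{2\sin(\omega T/2)}
 \leq\frac{bT\,\|\tilde w'\|}{2\sin(\omega T/2)} .
\]
Equation~(\ref{sumf}) then bounds the noise of the estimate $X_N[\hat u]$:
\begin{equation}
 S_\zeta(\omega)\leq S_0\,\frac DL
 \left[\frac{\omega T/2}{\sin(\omega T/2)}\right]^2\frac{1}{1-\sin^2y/y^2}.
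 \label{attained}
\end{equation}

Consider now the limit of fine quantisation and slow signals,
$\delta,\Delta,E\ll\sigma\ll D-L\ll D$ and $\omega T\ll1$, at fixed $y$. Then
$S_0\to S_{\rm a}$ by Eq.~(\ref{floor}), and ${\cal P}(\xi)\to\sin y/y$.
Equations~(\ref{lower}) and~(\ref{attained}) coincide. Apart from the exponentially
small term $B_t$, \emph{the minimum noise with a triangular dither and an unknown
INL is therefore}
\begin{equation}
 S_{\min}(\omega)=\frac{S_{\rm a}}{1-\sin^2y/y^2},\qquad y=\frac{\omega D}{2b}.
 \label{sharp}
\end{equation}

In the same limit, and for $\beta=b$, the ratio of Eq.~(\ref{main}) to
Eq.~(\ref{sharp}) is $(6/5+3/y^2)(1-\sin^2y/y^2)$. For $y\geq\pi$ it is at most
$6/5+3/\pi^2<1.51$. For $y<\pi$ we use Redheffer's inequality~\cite{redheffer},
$\sin y/y\geq(\pi^2-y^2)/(\pi^2+y^2)$, which bounds the ratio by
\begin{equation}
 \frac{4\pi^2\,(6y^2/5+3)}{(\pi^2+y^2)^2}\leq\frac{12\pi^2}{5\,(2\pi^2-5)}<1.61 ,
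\end{equation}
the maximum being at $y^2=\pi^2-5$. The causal read-out, which is not tuned to any
frequency or trend, is thus within a factor 1.27 of the minimum in amplitude.

\section{Results for the LISA read-out}
\label{numbers}

We evaluate the bounds with the parameters of~\cite{slr}: $\Delta=0.1526$\,mV,
$\sigma=0.17$\,mV, $D=155$\,mV and 1.35\,V\,K$^{-1}$. A noise bandwidth of 600\,Hz
sampled at 38.4\,kHz allows $\Lambda=32$, provided the wide-band spectrum does not
exceed its plateau. We choose $J=1536$, $E=3\Delta$, $\rho=0.5$\,mV and
$m=8\sigma$. Then $L=147$\,mV satisfies Eq.~(\ref{guard}) for slew limits up to
100\,$\mu$K\,s$^{-1}$.

Equation~(\ref{r}) gives $r<2\times10^{-20}$\,V. Over ten years,
Eq.~(\ref{bias}) gives $|B_t|<10^{-13}$\,V, and the probability~(\ref{prob}) is
below $10^{-11}$. Within the model, the 3.5\,$\mu$V line of
Section~\ref{averaging} is thus removed, together with those of all other bits.
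In a real circuit the residual will be set by the quality of the sweep, through
Eq.~(\ref{robust}), and by departures from the other assumptions.

Table~\ref{table} gives the noise cost. By Eq.~(\ref{floor}),
$(S_0/S_{\rm a})^{1/2}$ is at most 1.04 for a uniform ladder, 1.18 if no step is
below $0.75\Delta$, and 1.43 if none is below $0.5\Delta$. The last two figures are
conservative, since they treat every step as the shortest one.

\begin{table}[h]
\caption{Noise amplitude calculated from the bounds. The two central columns are
upper bounds on $(S_\zeta/S_0)^{1/2}$ for the causal read-out, Eq.~(\ref{main}),
and hold for any drift within the limit. The last column is the white-noise lower
bound $\kappa^{-1/2}$ of Eq.~(\ref{lower}), relative to $S_{\rm a}^{1/2}$.
\label{table}}
\begin{ruledtabular}
\begin{tabular}{cccc}
Slew limit ($\mu$K\,s$^{-1}$) & Upper, 1\,mHz & Upper, 0.1\,mHz & Lower, 0.1\,mHz\\
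\hline
1   & 1.13 & 1.13 & 1.00\\
10  & 1.13 & 1.24 & 1.00\\
16  & 1.13 & 1.40 & 1.06\\
100 & 1.24 & 5.32 & 4.84\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Discussion}
\label{discussion}

Averaging over a dither leaves a fraction $|{\cal P}(\omega/b)|$ of the INL in the
measurement, and this can exceed the LISA requirement by a wide margin near
0.1\,mHz. The read-out~(\ref{readout}) cancels the INL of any static monotonic
converter, using the same type and amplitude of dither. It needs neither a model of
the bit errors nor a constant slope. The price is the random noise of
Eq.~(\ref{main}), which is close to the least that any processing of the same data
can achieve.

These conclusions are proved for the model of Section~\ref{system}. No experiment or
simulation is reported, and a laboratory test should examine three points. The first
is the uniformity of the sweep, whose rounded vertices must be kept outside the
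window. The second is the variation of the input within a frame, which we have
neglected. The third is the stability of the thresholds: fluctuations of the voltage
reference and memory effects in the ADC are not static INL, and are not removed.

Equations~(\ref{main}) and~(\ref{need}) also provide a design rule. The dither
amplitude should be set by the voltage drift during one period of the lowest
frequency of interest. A window with $L\geq2\pi\beta/\omega$ keeps the bracket in
Eq.~(\ref{main}) below 1.51, whichever bits are faulty. The rule applies equally to
other LISA channels in which a slowly varying voltage is oversampled.

\end{document}
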